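\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{titlesec}
\titleformat{\section}{\normalfont\large\bfseries\filcenter}{\S\thesection.}{1ex}{}
\titleformat{\subsection}{\normalfont\bfseries\filcenter}{\S\thesubsection.}{1ex}{}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{open}[theorem]{Open problem}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\ext}{\mathrm{ext}}
\newcommand{\dr}{\mathrm{d}}
\newcommand{\ir}{\mathrm{i}}
\newcommand{\er}{\mathrm{e}}
\newcommand{\eps}{\varepsilon}
\newcommand{\vt}{\vartheta}
\newcommand{\qf}{\mathfrak{q}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\title{Local optimality of the disk for the exterior magnetic Neumann problem}
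\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the lowest eigenvalue of the Neumann Laplacian with a constant magnetic field outside a simply connected planar obstacle. Kachmar, Lotoreichik and Sundqvist asked whether the disk maximises it, at least locally, among obstacles of given area or of given perimeter. We answer both local questions for every field strength. Under the area constraint the disk is always a strict local maximiser. This result is quantitative and needs no regularity of the obstacle, whose distance to a disk is measured only by logarithmic capacity. Under the perimeter constraint the disk is never a global maximiser. We give a necessary and sufficient condition for it to be a local one, and show that this condition both holds and fails for arbitrarily strong fields. The global question for the area is not resolved here.
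\end{abstract}

{\small\tableofcontents}

\section{Introduction and main results}

\subsection{Statement of the problem}

By an \emph{obstacle} we mean a compact connected set $\Omega\subset\mathbb R^2\cong\mathbb C$ of positive area whose complement $\Omega^\ext$ is connected. An obstacle is \emph{smooth} if it is bounded by a smooth Jordan curve. We write $(r,\theta)$ for the polar coordinates, $B_R$ for the closed disk $\{r\le R\}$, and $\nabla^\perp=(-\partial_2,\partial_1)$.

Given $b>0$, let $A=\nabla^\perp(br^2/4)$ be the standard potential of the constant magnetic field $b$, and let $\nabla_A=\nabla-\ir A$. We are interested in
\begin{equation}\label{eq:lambda}
\lambda_1\left(b,\Omega^\ext\right):=\inf\frac{\int_{\Omega^\ext}|\nabla_Au|^2}{\int_{\Omega^\ext}|u|^2},
\end{equation}
where the infimum is taken over nonzero $u\in L^2(\Omega^\ext)$ with $\nabla_Au\in L^2(\Omega^\ext)$. For a smooth obstacle, the essential spectrum of the magnetic Neumann Laplacian in $\Omega^\ext$ consists of the Landau levels $b,3b,\dots$. The number \eqref{eq:lambda} is then its lowest eigenvalue, and
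\begin{equation}\label{eq:belowb}
0<\lambda_1\left(b,\Omega^\ext\right)<b,
\end{equation}
see \cite{GKS} and \cite[\S1.2]{KLS}. By gauge invariance, \eqref{eq:lambda} does not change when $\Omega$ is translated. It scales as
\begin{equation}\label{eq:scaling}
\lambda_1\left(b,(R\Omega)^\ext\right)=R^{-2}\lambda_1\left(bR^2,\Omega^\ext\right).
\end{equation}

For bounded domains of given area, the disk minimises the lowest magnetic Dirichlet eigenvalue \cite{Er}. Fournais and Helffer \cite{FH} asked whether it maximises the Neumann one among simply connected domains. This was confirmed in \cite{CLPS} for the fields at which the ground state of the disk is radial. In exterior domains without a magnetic field, the disk maximises the lowest attractive Robin eigenvalue at given area and at given perimeter \cite{KL}.

The exterior magnetic problem was taken up by Kachmar, Lotoreichik and Sundqvist \cite{KLS}. Here the ground state outside a disk is never radial, and its angular momentum jumps infinitely many times as the field grows. They proved that for $bR^2<4-2\sqrt3$ the disk $B_R$ is a local maximiser among smooth star-shaped obstacles with a prescribed value of $\int_{\Omega^\ext}r^{-s}$, provided that $s$ is large enough \cite[Theorem 1.5]{KLS}. Optimality at given area or perimeter, even in the local sense, is stated as an open problem in \cite[Remark 1.6]{KLS}.

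\subsection{Obstacles of given area}

For an obstacle of area $\pi R^2$ and logarithmic capacity $\operatorname{Cap}(\Omega)$, set
\[
\delta(\Omega):=\frac{\operatorname{Cap}(\Omega)^2}{R^2}-1 .
\]
This number is non-negative and vanishes only for disks, see \eqref{eq:area}. Our main result is the following.

\begin{theorem}\label{thm:area}
For every compact interval $I\subset(0,\infty)$ there exist $\eps,c>0$ with the following property. If $\Omega$ is an obstacle of area $\pi R^2$ with $\delta(\Omega)\le\eps$, and if $bR^2\in I$, then
\[
\lambda_1\left(b,\Omega^\ext\right)\le\lambda_1\left(b,B_R^\ext\right)-\frac{c}{R^2}\,\delta(\Omega).
\]
\end{theorem}

The proof is completed in \S\ref{sec:proofarea}. Since the capacity is monotone under inclusion, we deduce

\begin{corollary}\label{cor:area}
For all $b,R>0$ there exists $R_*>R$ such that
$\lambda_1(b,\Omega^\ext)\le\lambda_1(b,B_R^\ext)$
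for every obstacle $\Omega\subset B_{R_*}$ of area $\pi R^2$, with equality if and only if $\Omega$ is a disk.
\end{corollary}

\begin{remark}
The closeness assumption in Corollary \ref{cor:area} is one-sided. The obstacle need not be star-shaped, its boundary need not be rectifiable, and $\Omega^\ext$ may reach deep into $B_R$ along thin channels. The fields at which the lowest eigenvalue outside the disk is multiple are also covered.
\end{remark}

Our argument does not decide the global question.

\begin{open}
Does the inequality of Corollary \ref{cor:area} hold for all obstacles of area $\pi R^2$?
\end{open}

\subsection{Obstacles of given perimeter}

Let $\mathcal M(b,R)$ be the set of integers $m$ for which $\lambda_1(b,B_R^\ext)$ has an eigenfunction of the form $g(r)\er^{\ir m\theta}$. We say that $B_R$ is a \emph{local maximiser at given perimeter} if, for some $\eta>0$, it maximises \eqref{eq:lambda} among the smooth obstacles of perimeter $2\pi R$ satisfying $B_{R-\eta}\subset\Omega\subset B_{R+\eta}$.

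\begin{theorem}\label{thm:per}
Let $b,R>0$.
\begin{enumerate}
\item[(a)] The supremum of $\lambda_1(b,\Omega^\ext)$ over smooth star-shaped obstacles of perimeter $2\pi R$ equals $b$. In particular, the disk is not a global maximiser.
\item[(b)] The disk $B_R$ is a local maximiser at given perimeter if and only if
\begin{equation}\label{eq:criterion}
\left(\frac mR-\frac{bR}2\right)^2<\lambda_1\left(b,B_R^\ext\right)\qquad\text{for some }m\in\mathcal M(b,R).
\end{equation}
\item[(c)] For fixed $R$, there is an unbounded open set of fields $b$ on which \eqref{eq:criterion} holds, and another one on which it fails.
\end{enumerate}
\end{theorem}

This theorem is derived from Theorem \ref{thm:area} in \S\ref{sec:proofper}.

\subsection{Outline of the paper and discussion}

In \S\ref{sec:disk} we separate variables outside the disk. We then express the effect of a single Fourier mode of the boundary through the eigenvalues $N_j$ of an exterior Dirichlet-to-Neumann map. The sign of the resulting expression is determined in \S\ref{sec:ineq}, which is the core of the paper. The numbers $N_j$ obey a recurrence of Riccati type, and we construct barriers for it that work for all modes and all fields. The recurrence is a contiguous relation for confluent hypergeometric functions. Relations of this kind were used to locate crossings of eigenvalue branches by Saint-James \cite{SJ} and by Helffer and L\'ena \cite{HL}; see \cite{HN} for the Dirichlet-to-Neumann map outside a disk.

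The main theorems are proved in \S\ref{sec:proofs}. Deducing local optimality from a second variation usually requires the perturbation to be small in a strong norm, see \cite{DL}. We avoid this by conformal transplantation, which goes back to Szeg\H o \cite{Sz}. As in \cite[\S3.4]{BGGLP}, an inversion lets us treat infinity as an interior point. The nonlinear terms are then controlled by the area theorem and by Wente's inequality \cite{We,BC}.

All decimal constants below are exact rational numbers, and no numerical evaluation of special functions is used.

\section{The exterior problem for a disk}\label{sec:disk}

\subsection{Separation of variables}

In view of \eqref{eq:scaling}, we take $R=1$ until \S\ref{sec:proofper}. Set
\[
x:=\frac b2,\qquad\lambda:=\lambda_1\left(b,B_1^\ext\right),\qquad\nu:=\frac{2x-\lambda}{4x},\qquad
\qf(u):=\int_{B_1^\ext}\left(|\nabla_Au|^2-\lambda|u|^2\right).
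\]
Then $\qf\ge0$, and $0<\nu<1/2$ by \eqref{eq:belowb}. For $j\in\mathbb Z$, the function $\psi_j=g_j(r)\er^{\ir j\theta}$ solves $-\nabla_A^2\psi_j=\lambda\psi_j$ for $r>0$ if
\begin{equation}\label{eq:ode}
-g_j''-\frac1rg_j'+\left(\frac jr-xr\right)^2g_j=\lambda g_j .
\end{equation}
This reduces to Kummer's equation. By \cite[13.4.4]{DLMF}, the solution which is square integrable at infinity is
\[
g_j(r)=C_j\,r^j\er^{-xr^2/2}\int_0^\infty\er^{-xr^2s}s^{\nu-1}(1+s)^{j-\nu}\,\dr s,
\]
and we normalise it by $g_j(1)=1$. The numbers $N_j:=-g_j'(1)$ are the eigenvalues of the exterior Dirichlet-to-Neumann map at the energy $\lambda$. Since $\qf(\psi_j)=2\pi N_j$, we have
\[
N_j\ge0\quad\text{for all }j,\qquad N_j=0\quad\text{if and only if}\quad j\in\mathcal M(b,1).
\]

Let $\langle\cdot\rangle_j$ denote the average over $s>0$ with the weight $\er^{-xs}s^{\nu-1}(1+s)^{j-\nu}$, and let $y_j:=x\langle s\rangle_j>0$. Then
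\begin{equation}\label{eq:Ny}
N_j=x-j+2y_j .
\end{equation}

\begin{lemma}\label{lem:rec}
The sequence $y_j$ is strictly increasing, and for all $j\in\mathbb Z$,
\begin{gather}
y_{j+1}(x+y_j)=(j+1)y_j+x\nu,\label{eq:recy}\\
(j+x+N_j)N_{j+1}=(j+1+x)N_j+(j-x)(j+1-x)-\lambda,\label{eq:recN}\\
x-j<N_j<N_{j+1}+1.\label{eq:slope}
\end{gather}
For $j\ge1$ we also have $y_j>\nu$ and $N_j<j+x$.
\end{lemma}

\begin{proof}
We have $\langle s\rangle_{j+1}=\langle s(1+s)\rangle_j/\langle1+s\rangle_j$, which exceeds $\langle s\rangle_j$ because $\langle s^2\rangle_j>\langle s\rangle_j^2$. Integrating the derivative of $\er^{-xs}s^\nu(1+s)^{j+1-\nu}$ over $(0,\infty)$ gives $x\langle s(1+s)\rangle_j=\nu+(j+1)\langle s\rangle_j$, and \eqref{eq:recy} follows. Now \eqref{eq:Ny} yields \eqref{eq:recN} and \eqref{eq:slope}. Finally, \eqref{eq:recy} shows that $y_j$ is a weighted mean of $j$ and $\nu$, so that $\nu<y_j<j$ for $j\ge1$.
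\end{proof}

\subsection{Bounds on the angular momentum}

Fix $m\in\mathcal M(b,1)$. By \eqref{eq:Ny}, $m-x=2y_m>0$, so $m\ge1$. The following notation is used throughout:
\begin{equation}\label{eq:notation}
p:=m-x,\quad S:=m+x,\quad h:=\frac pS,\quad\vt:=1-h,\quad t:=\frac{\lambda-p^2}S,\quad\mu:=ph .
\end{equation}
Thus $0<h<1$, $2x=\vt S$, $p=2mh/(1+h)$, and $x=m\vt/(1+h)$. Taking $j=m$ and $j=m-1$ in \eqref{eq:recN}, we get
\begin{equation}\label{eq:th}
N_{m\pm1}=h\mp t,\qquad\text{and therefore}\qquad|t|\le h .
\end{equation}

\begin{lemma}\label{lem:lower}
If $m=1$, then $p>\frac12$ and $h+t>\frac43(1-p)$. If $m\ge2$, then $p>\frac45$.
\end{lemma}

\begin{proof}
Write $\ell:=h+t=N_{m-1}\le2h$, so that $\lambda=p^2-p+S\ell$.

Let $m=1$. By Lemma \ref{lem:rec}, $x\nu=y_0(x+y_{-1})<y_0(x+y_0)=(\ell^2-x^2)/4$. As $x=1-p$, this reads
\[
\ell^2+S\ell>3(1-p).
\]
If $p\le\frac12$, the left-hand side is at most $\frac49+1$, which is impossible. Hence $p>\frac12$ and $S<\frac32$. If $\ell\le\frac43(1-p)$, the left-hand side is at most $(\frac89+2)(1-p)$, which is again impossible.

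Let $m\ge2$. The inequality $y_{m-1}>\nu$ reads $p-1+\ell>1-\lambda/(2x)$. If $p\le0.8$, then $x\ge1.2$, $\ell\le0.5$ and $\lambda\le p^2+p\le1.44$. The left-hand side is then at most $0.3$, while the right-hand side is at least $0.4$.
\end{proof}

\begin{lemma}\label{lem:upper}
We have $\mu<\vt-t$. If $x\ge\frac56$, then also
\begin{equation}\label{eq:mu}
\mu\le E\left(0.768\sqrt{\vt\mu}+0.8\,h\right),\qquad\text{where }E:=\tfrac{25}{24}\vt-t>0 .
\end{equation}
\end{lemma}

\begin{proof}
The first inequality is a restatement of $\lambda<2x$. For the second one, let $a=3x/4\ge5/8$ and use the trial function $r^a\er^{-ar^2/2}\er^{\ir m\theta}$ in \eqref{eq:lambda}. Put
\[
J:=a\int_0^\infty(1+u)^a\er^{-au}\,\dr u .
\]
Integration by parts shows that the averages of $s^{-1}$ and $s$ over $s=r^2>1$ with the weight $s^a\er^{-as}$ are $1-1/J$ and $1+1/a+1/J$, respectively. The Rayleigh quotient is the average of $a^2(s^{-1}-2+s)+m^2s^{-1}-2mx+x^2s$. Hence
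\[
\lambda\le p^2+a+\frac{x^2}a-\frac{pS}J=p^2+\frac{25}{24}\vt S-\frac{pS}J,
\]
that is, $p\le EJ$.

To estimate $J$, define $u(s)\ge0$ by $u-\log(1+u)=s^2/2$. The polynomial $\tilde u=s(1+s/6)^2$ satisfies $\tilde u\tilde u'\ge s(1+\tilde u)$ for $s\ge0$, and so $u\le\tilde u$. Integrating by parts twice,
\[
J=a^2\int_0^\infty u(s)\,s\,\er^{-as^2/2}\,\dr s\le a\int_0^\infty\tilde u'(s)\,\er^{-as^2/2}\,\dr s
=\sqrt{\frac{\pi a}2}+\frac23+\frac1{12}\sqrt{\frac\pi{2a}}\le\sqrt{\frac{3\pi\vt S}{16}}+0.8 .
\]
Multiplying $p\le EJ$ by $h$ and using $Sh^2=\mu$, we obtain \eqref{eq:mu}.
\end{proof}

\subsection{Perturbation by a single mode}

For $k\ge2$ and small real $a$, let $\Omega_a$ be the obstacle whose exterior is the image of $B_1^\ext$ under
\begin{equation}\label{eq:Fa}
F_a(z)=\sqrt{1+(k-1)a^2}\;z+az^{1-k}.
\end{equation}
Its area equals $\pi$. For $\alpha,\beta\in\mathbb R$, set $u_a:=\psi_m+\frac a2(\alpha\psi_{m+k}-\beta\psi_{m-k})$.

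\begin{lemma}\label{lem:mode}
As $a\to0$,
\[
\int_{\Omega_a^\ext}\left(|\nabla_Au_a|^2-\lambda|u_a|^2\right)=\frac{\pi a^2}2\,T_k(\alpha,\beta)+O(a^3),
\]
where
\[
T_k(\alpha,\beta):=2pS-2\alpha(kp-St)-2\beta(kp+St)+\alpha^2N_{m+k}+\beta^2N_{m-k}.
\]
\end{lemma}

\begin{proof}
Put $s=(r^2-1)/2$, so that the area element is $\dr s\,\dr\theta$. The boundary $\partial\Omega_a$ is a graph $s=s_a(\theta)=a\cos k\theta+O(a^2)$, and $\int s_a\,\dr\theta=0$ because the area is $\pi$. The integral in question equals
\[
\qf(u_a)-\int_0^{2\pi}\int_0^{s_a(\theta)}\left(|\nabla_Au_a|^2-\lambda|u_a|^2\right)\dr s\,\dr\theta .
\]
The first term is $\frac{\pi a^2}2(\alpha^2N_{m+k}+\beta^2N_{m-k})$. Since $g_m'(1)=0$, the integrand in the second term equals
\[
p^2-\lambda-2pSs+a\bigl(\alpha(kp-St)+\beta(kp+St)\bigr)\cos k\theta+O(a^2+s^2).
\]
Integrating this expression gives the result.
\end{proof}

\section{An inequality for the Dirichlet-to-Neumann eigenvalues}\label{sec:ineq}

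In this section we show that every mode lowers the energy.

\begin{proposition}\label{prop:key}
For all $b>0$, $m\in\mathcal M(b,1)$ and $k\ge2$, there exist $\alpha,\beta\in\mathbb R$ such that $T_k(\alpha,\beta)<0$. They can be chosen to depend continuously on $(x,\lambda)$.
\end{proposition}

\subsection{The barriers}

Write $N_k^\pm:=N_{m\pm k}$ and $M_k^\pm:=k(kh\mp t)$, so that $N_1^\pm=M_1^\pm$. The letter $K$ always stands for $k+1$. Define $P_k$ by
\begin{equation}\label{eq:P}
P_1=0,\qquad(S+k)P_K=(S+K)P_k+\vt kK,
\end{equation}
and set
\[
\xi_k:=\frac{2P_k}{k^2h},\qquad\sigma_k:=\frac{\xi_k}{1+\xi_k},\qquad q_k:=(1-\sigma_k)P_k=\frac{k^2h}2\,\sigma_k,
\]
\[
U_k:=M_k^--q_k,\qquad v_k:=\frac{U_k}k=kh\left(1-\frac{\sigma_k}2\right)+t .
\]
By \eqref{eq:th}, the numbers $M_k^\pm$ and $U_k$ are positive for $k\ge2$.

\begin{lemma}\label{lem:barriers}
For all $k\ge2$ we have $N_k^+\le M_k^++P_k$ and $N_k^-<U_k$.
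\end{lemma}

\begin{proof}[Proof of Proposition \ref{prop:key}]
Note that $kp\mp St=SM_k^\pm/k$ and $M_k^++M_k^-=2k^2h$. Take
\[
\alpha=\frac Sk\,\frac{M_k^+}{M_k^++P_k},\qquad\beta=\frac Sk\,\frac{M_k^-}{M_k^--q_k}.
\]
By Lemma \ref{lem:barriers},
\[
\frac{k^2}{S^2}T_k(\alpha,\beta)<2k^2h-\frac{(M_k^+)^2}{M_k^++P_k}-\frac{(M_k^-)^2}{M_k^--q_k}
=\left(\frac1{P_k}+\frac1{M_k^+}\right)^{-1}-\left(\frac1{q_k}-\frac1{M_k^-}\right)^{-1}.
\]
Both brackets are positive. The right-hand side is non-positive because
\[
\frac1{q_k}-\frac1{P_k}=\frac2{k^2h}=\frac4{M_k^++M_k^-}\le\frac1{M_k^+}+\frac1{M_k^-}.\qedhere
\]
\end{proof}

The rest of the section is devoted to Lemma \ref{lem:barriers}. Its first inequality is simple. Dropping the non-negative term $N_k^+N_K^+$ from \eqref{eq:recN}, we find
\[
(S+k)N_K^+-(S+K)N_k^+\le(p+k)(p+K)-\lambda=(S+k)M_K^+-(S+K)M_k^++\vt kK,
\]
and the claim follows from \eqref{eq:P} by induction.

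For the second inequality, let $k\ge1$, assume that $N_k^-\le U_k$, and put $d:=U_K-U_k$. We claim that $N_K^-<U_K$ as soon as one of the following conditions holds:
\begin{align}
&d\ge1;\tag{A}\label{eq:A}\\
&k<m\quad\text{and}\quad U_kU_K+(S-k)q_K-(S-K)q_k<\vt kK.\tag{B}\label{eq:B}
\end{align}
For \eqref{eq:A} this is immediate from \eqref{eq:slope}. The inequality in \eqref{eq:B} can be rewritten as
\[
(S-k-U_k)U_K>(S-K)U_k+\lambda-(p-k)(p-K),
\]
whereas \eqref{eq:recN} with $j=m-K$ reads
\[
(S-k-N_k^-)N_K^-=(S-K)N_k^-+\lambda-(p-k)(p-K).
\]
If $k<m$, then $S-K>0$, and $S-k-N_k^->0$ by Lemma \ref{lem:rec}. Comparing the two formulae gives $N_K^-<U_K$.

It thus remains to verify \eqref{eq:A} or \eqref{eq:B} at each step of the induction. We first record some properties of the barriers.

\begin{lemma}\label{lem:P}
For $k\ge2$,
\begin{gather}
\frac{\vt k(k^2-1)}{3(S+k/2)}\le P_k\le\frac{\vt k(k^2-1)}{3S},\label{eq:Pbounds}\\
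1\le\frac{\sigma_K}{\sigma_k}\le\frac{\xi_K}{\xi_k}\le\frac{k^2(k+2)}{(k-1)K^2},\label{eq:ratio}\\
\frac h2\le v_K-v_k\le h.\label{eq:dv}
\end{gather}
\end{lemma}

\begin{proof}
Both bounds in \eqref{eq:Pbounds} vanish at $k=1$. Substitution shows that they are a subsolution and a supersolution of \eqref{eq:P}, respectively.

Inserting the lower bound into \eqref{eq:P} gives $P_K/P_k\le(k+2)/(k-1)$, which is the last inequality in \eqref{eq:ratio}. The inequality $\xi_K\ge\xi_k$ is equivalent to
\[
P_k\le P_k^*:=\frac{\vt k^3K}{(2k+1)S+kK}.
\]
This holds for $k=1$. If it holds for some $k$, then
\[
P_K\le\frac{K^2}{k^2}P_k^*=\frac{\vt K^3}{\left(2+\frac1k\right)S+K}\le\frac{\vt K^3}{\left(2-\frac1{k+2}\right)S+K}=P_K^* .
\]
Thus $\xi_k$ is non-decreasing, and \eqref{eq:ratio} follows.

Finally, $v_K-v_k=h-\frac h2(K\sigma_K-k\sigma_k)\le h$, and the lower bound in \eqref{eq:dv} is equivalent to $k\xi_K-K\xi_k\le1$. By \eqref{eq:ratio} and \eqref{eq:Pbounds},
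\[
k\xi_K-K\xi_k\le\frac{2k+1}{(k-1)K^2}\,\xi_k\le\frac{2(2k+1)}{3kK}\,\frac\vt p\le\frac{5\vt}{9p}.
\]
This is less than one by Lemma \ref{lem:lower}; note that $\vt<\frac23$ when $m=1$.
\end{proof}

\subsection{The step $k=1$}

Put $\ell:=h+t=U_1$. From \eqref{eq:P} we get
\[
\sigma_2=\frac\vt{p+1},\qquad q_2=\frac{2h\vt}{p+1},\qquad d=\ell+2h-q_2 .
\]

If $m=1$, then $S=2-p$ and $\frac12<p<1$. By Lemma \ref{lem:lower},
\[
1-2h+q_2=\frac{1-p}{2-p}\left(\frac{2-3p}{1-p}+\frac{4p}{(2-p)(1+p)}\right)\le\frac{1-p}{2-p}\,(3-4p+2p)\le\frac43(1-p)<\ell .
\]
Hence \eqref{eq:A} holds.

Let now $m\ge2$, so that $p\ge4h/(1+h)$. Condition \eqref{eq:B} becomes
\begin{equation}\label{eq:B1}
(p+1)\ell(\ell+h)<1-h^2+h\vt\ell,\qquad\text{that is,}\qquad p\ell(\ell+h)+\ell^2+h^2(1+\ell)<1 .
\end{equation}

\emph{The case $t\le0$.} By Lemma \ref{lem:upper},
\[
(p+1)\ell=(\mu+h)(1+t/h)\le(1-t)(1+t)\le1 .
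\]
So \eqref{eq:B1} holds if $\ell+h<1-h^2$. Otherwise $2h\ge1-h^2$, whence $h>\frac13$ and $p>1$. Then $d\ge1-h^2+h-h\vt=1$, which is \eqref{eq:A}.

\emph{The case $t>0$.} We may assume that $d<1$. We have
\[
q_2\le\frac{2h(1-h^2)}{1+5h}\le0.225,
\]
since $2h^3-0.875h+0.225>0$ for $h>0$. Therefore $\ell+2h<1.225$. Together with $h<\ell\le2h$, this gives
\[
\frac\ell2\le h<0.6125-\frac\ell2,\qquad\ell<0.6125,\qquad h<0.409 .
\]
In particular $x\ge2\vt/(1+h)>\frac56$, and \eqref{eq:mu} applies. By the inequality of arithmetic and geometric means, $0.768\sqrt{\vt\mu}\le0.3\,\mu/E+0.492\,\vt E$. Hence
\[
\mu\le E\,(0.703\,\vt E+1.143\,h).
\]
Here $E\le1.042-\ell$ and $\vt\le1-\ell/2$. Using also $\ell+h\le3h$, we obtain
\begin{align*}
p(\ell+h)=\mu\,\frac{\ell+h}h
&\le(1.042-\ell)\Bigl(2.109\left(1-\tfrac\ell2\right)(1.042-\ell)+1.143\left(0.6125+\tfrac\ell2\right)\Bigr)\\
&\le(1.042-\ell)(2.9-1.98\,\ell).
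\end{align*}
In the last step the large bracket is convex in $\ell$, so it suffices to check $\ell=0$ and $\ell=0.6125$. Consequently,
\begin{align*}
p\ell(\ell+h)+\ell^2+h^2(1+\ell)&\le\ell(1.042-\ell)(2.9-1.98\,\ell)+\ell^2+\left(0.6125-\tfrac\ell2\right)^2(1+\ell)\\
&\le0.38+2.79\,\ell-4.32\,\ell^2+2.24\,\ell^3 .
\end{align*}
This cubic is increasing, as its derivative has negative discriminant. Its value at $\ell=0.62$ is less than $0.99$. Thus \eqref{eq:B1} holds.

\subsection{The steps $k\ge\max\{m,2\}$}

By \eqref{eq:slope} and the induction hypothesis, $v_k\ge N_k^-/k>1-p/k$. Hence
\begin{equation}\label{eq:dlarge}
d=v_k+K(v_K-v_k)>1-\frac pk+K(v_K-v_k).
\end{equation}
In view of \eqref{eq:dv}, condition \eqref{eq:A} holds whenever $kK\ge2S=4m-2p$. This covers all cases except $k=m=2$ with $p<1$.

In the remaining case $p>0.8$ by Lemma \ref{lem:lower}, so $S<3.2$, $h>\frac14$ and $\sigma_2<0.42$. Since $\xi_3\le\frac{16}9\xi_2$ by \eqref{eq:ratio},
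\[
\sigma_3-\sigma_2\le\max_{\xi>0}\left(\frac{16\xi}{9+16\xi}-\frac\xi{1+\xi}\right)=\frac17 .
\]
Therefore $3\sigma_3-2\sigma_2<0.85$, and $3(v_3-v_2)>1.725\,h>Sh/2=p/2$. By \eqref{eq:dlarge}, condition \eqref{eq:A} holds here as well.

\subsection{The steps $2\le k<m$}

We assume that $d<1$ and prove \eqref{eq:B}. Set
\[
\sigma:=\sigma_K,\qquad\tau:=\sigma_K-\sigma_k\ge0,\qquad w:=v_k+v_K,\qquad Y:=d+t .
\]
By \eqref{eq:dv}, $d\ge v_k+Kh/2$, and so $0<Y<1+t$.

\medskip
\emph{Reduction to a quadratic inequality.} Using \eqref{eq:P} and both expressions for $q_k$, we compute
\[
\vt kK-(S-k)q_K+(S-K)q_k=kK(\sigma+kh\tau)+\tau(S+K)P_k .
\]
By \eqref{eq:Pbounds}, condition \eqref{eq:B} therefore follows from
\begin{equation}\label{eq:B2}
v_kv_K<\sigma+\tau\left(kh+\frac{\vt(k-1)}3\right).
\end{equation}
The definition of $v_k$ gives $w=Y+\frac12hkK\tau$. As $v_k\ne v_K$,
\[
v_kv_K<\frac{w^2}4\le\frac{Y^2}4+\frac{whkK\tau}4 .
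\]
We claim that
\begin{equation}\label{eq:side}
wKh\le4h+\frac{4\vt(k-1)}{3k}.
\end{equation}
Indeed, $Kh<2(1-v_k)$ and $w\le2v_k+h$, so $wKh\le1+2h$. This proves \eqref{eq:side} if $k\ge4$, if $k=3$ and $h\ge\frac1{10}$, and if $k=2$ and $h\ge\frac14$. In the two remaining cases it follows from $wKh\le(2k+3)Kh^2$.

Hence \eqref{eq:B2} holds provided that $Y^2\le4\sigma$. Suppose, for contradiction, that
\begin{equation}\label{eq:contra}
\sigma<\frac{Y^2}4<\frac{(1+t)^2}4 .
\end{equation}

\medskip
\emph{Three estimates.} Put
\[
Z:=(2K-1)h,\qquad L:=\frac{\mu+Kh^2/2}\vt .
\]
We have $d=Z+t-\frac h2(K^2\sigma-k^2\sigma_k)$. Since $\sigma_k\le\sigma$, this gives
\begin{equation}\label{eq:Yup}
Y\le Z\left(1-\frac\sigma2\right)+2t .
\end{equation}
The lower bound for $\sigma_k$ in \eqref{eq:ratio} gives
\begin{equation}\label{eq:hup}
\gamma_Kh+t\le d<1,\qquad\text{where }\gamma_K:=2K-1-\frac{3\sigma K^2}{2(K+1)} .
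\end{equation}
For fixed $\sigma$ we have $\gamma_K\ge\gamma_3=5-\frac{27}8\sigma$. If $\sigma\le\frac89$, then moreover $\gamma_K\ge K\gamma_3/3$, because
\[
\frac{\gamma_K}K-\frac{\gamma_3}3=(K-3)\left(\frac1{3K}-\frac{3\sigma}{8(K+1)}\right).
\]
Lastly, the lower bound for $P_K$ in \eqref{eq:Pbounds} gives
\begin{equation}\label{eq:Zup}
Z+\frac h3\le2\left(K-\frac1K\right)h\le3L\,\frac\sigma{1-\sigma}.
\end{equation}

\medskip
\emph{The case $t\le0$.} Here $\sigma<\frac14$, and \eqref{eq:hup} gives $Kh<0.722\,(1-t)$. As $K\ge3$ and $-t\le h$, it follows that
\[
h<0.318,\qquad Z<2,\qquad\frac{Kh^2}{2\vt}<0.128\,(1-t)^2 .
\]
By Lemma \ref{lem:upper}, $\mu<\vt-t\le\vt(1-t)^2$. Thus $L\le1.128\,(1-t)^2$. Since $Z<2$, estimate \eqref{eq:Yup} implies $Y\le Z(1-\sigma/2)(1+t)$. Combining this with $Y<1+t$ and \eqref{eq:Zup}, we get
\[
Y^2\le3.384\,(1-t^2)^2\,\frac{1-\sigma/2}{1-\sigma}\,\sigma\le3.384\cdot\frac76\,\sigma<4\sigma .
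\]
This contradicts \eqref{eq:contra}.

\medskip
\emph{The case $t>0$.} Since $t\le h$, estimate \eqref{eq:hup} gives $t\left(6-\frac{27}8\sigma\right)<1$. Starting from $\sigma<1$ and alternating between this bound and \eqref{eq:contra}, we find successively
\[
t<0.381,\quad\sigma<0.477,\quad t<0.228,\quad\sigma<0.377,\quad t<0.212,\quad\sigma<0.368 .
\]
Now \eqref{eq:hup} gives $Kh<3\cdot0.267\,(1-t)$ and $Y\ge\gamma_3h+2t>5.5\,t$. In particular,
\[
H:=\frac h{1-t}<0.267,\qquad\vt>0.733,\qquad\frac{Kh^2}{2\vt}<0.146\,(1-t)^2 .
\]

As $m\ge3$, we have $x>\frac56$, and \eqref{eq:mu} applies. Moreover $E\le1.043\,\vt(1-t)$, because
\[
t(1.043\,\vt-1)\le\max\{0,\,h(0.043-1.043\,h)\}<0.0005<\left(1.043-\tfrac{25}{24}\right)\vt .
\]
Define $X>0$ by $\mu=\vt(1-t)^2X^2$. Since $\vt\le1-0.788\,H$, estimate \eqref{eq:mu} yields
\[
X^2\le0.802\,\vt X+0.835\,H\le0.802\,X+H\,(0.835-0.631\,X).
\]
If $X\ge0.886$, then $X^2-0.802\,X>0.074$, while the last term is less than $0.074$. Hence $X^2<0.785$, and $3L\le2.8\,(1-t)^2$.

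By \eqref{eq:Zup}, $Z\le2.8\,(1-t)^2\frac\sigma{1-\sigma}-\frac t3$. We insert this into \eqref{eq:Yup} and use both inequalities in \eqref{eq:contra}. The result is
\begin{equation}\label{eq:quad}
Y<\kappa Y^2+1.73\,t,
\end{equation}
where
\[
\kappa:=0.35\,(1-t)\,\frac{7-2t-t^2}{3+t}\le0.817\,(1-t)(1-0.6\,t).
\]
Recall that $5.5\,t<Y<1+t$ and $0<t<0.212$. Inequality \eqref{eq:quad} fails at the right endpoint of this range of $Y$, since
\[
\kappa(1+t)^2\le0.817\,(1+0.4\,t-1.6\,t^2)\le0.817\cdot1.025<0.84<1-0.73\,t .
\]
It also fails at the left endpoint: the function $t(1-t)(1-0.6\,t)$ increases on $[0,0.212]$, so $\kappa t<0.12$ and
\[
\kappa\,(5.5\,t)^2+1.73\,t<5.36\,t .
\]
By convexity, \eqref{eq:quad} fails on the whole interval. This contradiction proves \eqref{eq:B} and completes the proof of Lemma \ref{lem:barriers}.\qed

\section{Proofs of the main results}\label{sec:proofs}

\subsection{Transplantation to the exterior of the disk}

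Let $\Omega$ be an obstacle of area $\pi$, and write $\rho=\operatorname{Cap}(\Omega)$ and $\delta=\delta(\Omega)$. After a translation of $\Omega$, there is a conformal map
\[
F:B_1^\ext\to\Omega^\ext,\qquad F(z)=\rho z+f(z),\qquad f(z)=\sum_{k\ge2}a_kz^{1-k}.
\]
The area theorem \cite[Chapter 1]{Po} states that $|\Omega|=\pi\bigl(\rho^2-\sum(k-1)|a_k|^2\bigr)$. Therefore
\begin{equation}\label{eq:area}
\delta=\rho^2-1=\sum_{k\ge2}(k-1)|a_k|^2=\frac1\pi\int_{B_1^\ext}|f'|^2 .
\end{equation}

We use Wente's inequality in the following form \cite{We}, \cite[Lemma A.1]{BC}. If $\mathbb D$ is the open unit disk and $\phi\in H^1(\mathbb D;\mathbb R^2)$, then the equation $\Delta\omega=\det\nabla\phi$ has a solution $\omega\in H^1_0(\mathbb D)$, and $\|\nabla\omega\|_{L^2}\le C\|\nabla\phi\|^2_{L^2}$ with an absolute constant $C$.

Apply this to the holomorphic function $\phi(z)=f(1/z)$, and put $\Psi(z):=\omega(1/z)$. Then $\Psi$ is smooth in $B_1^\ext$ and bounded near infinity. By conformal invariance and \eqref{eq:area},
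\[
\Delta\Psi=|f'|^2,\qquad\|\nabla\Psi\|_{L^2(B_1^\ext)}\le C\delta .
\]
Define
\[
\Phi_1:=x(r^2-1)\Re\frac{f(z)}z,\qquad\Phi_2:=b\left(\frac{\delta r^2}4+\Psi\right),\qquad G_i:=\nabla^\perp\Phi_i,\qquad G:=\rho G_1+G_2 .
\]
Since $|G_1|\le C(|f|+r|f'|)$, we have
\begin{equation}\label{eq:G}
\|r^{-2}G_1\|_{L^2}\le C\delta^{1/2},\qquad\|r^{-3}G_2\|_{L^2}\le C\delta .
\end{equation}
By the divergence theorem, the mean of the angular component of $G_2$ over the circle of radius $r$ is
\begin{equation}\label{eq:G2mean}
\frac1{2\pi}\int_0^{2\pi}\partial_r\Phi_2\,\dr\theta=\frac xr\sum_{k\ge2}(k-1)|a_k|^2\left(r^2-r^{2-2k}\right).
\end{equation}

The pull-back of $A$ under $F$ is $\nabla^\perp(b|F|^2/4)$. The function
\[
\frac b4|F|^2-\frac b4r^2-\rho\Phi_1-\Phi_2=x\rho\Re\frac fz+b\left(\frac{|f|^2}4-\Psi\right)
\]
is harmonic in $B_1^\ext$ and bounded near infinity, so it has a single-valued harmonic conjugate. The pull-back of $A$ thus equals $A+G+\nabla\chi$ for some real function $\chi$.

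Let $V$ be smooth and rapidly decaying on $\{r\ge1\}$, and set $u:=(\er^{\ir\chi}V)\circ F^{-1}$. Then $u$ is admissible in \eqref{eq:lambda}, $\int_{\Omega^\ext}|u|^2=\int_{B_1^\ext}|F'|^2|V|^2$, and
\begin{equation}\label{eq:E}
\int_{\Omega^\ext}\left(|\nabla_Au|^2-\lambda|u|^2\right)=\mathcal E(V):=\int_{B_1^\ext}\left(|\nabla_AV-\ir GV|^2-\lambda|F'|^2|V|^2\right).
\end{equation}

\subsection{Obstacles of given area}\label{sec:proofarea}

\begin{proof}[Proof of Theorem \ref{thm:area}]
Assume that $\delta\le1$. Fix $b$ and $m\in\mathcal M(b,1)$, and write $\psi=\psi_m$ and $g=g_m$. We take $V=\psi+W$ with
\[
W=\sum_{k=2}^{k_0}\left(\overline{a_k}\,w_k^+(r)\,\er^{\ir(m+k)\theta}+a_k\,w_k^-(r)\,\er^{\ir(m-k)\theta}\right).
\]
The number $k_0$ and the smooth rapidly decaying functions $w_k^\pm$ will be chosen independently of $\Omega$.

\emph{Expansion of the energy.} As $\psi$ is an eigenfunction, $\qf(\psi+W)=\qf(W)$. Hence
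\[
\mathcal E(V)=\qf(W)+\int_{B_1^\ext}\Bigl(-2G\cdot\Im(\overline V\nabla_AV)+|G|^2|V|^2-\lambda\left(2\rho\Re f'+\delta+|f'|^2\right)|V|^2\Bigr).
\]
The field $\Im(\overline\psi\nabla_A\psi)$ is purely angular, with the component $(m/r-xr)g^2$. Both $\partial_r\Phi_1$ and $\Re f'$ have zero mean on circles, so the terms of first order in $f$ vanish. Since $W$ is a finite sum, $|W|+|\nabla W|$ is bounded by $\delta^{1/2}$ times a fixed rapidly decaying function. By \eqref{eq:area} and \eqref{eq:G}, we obtain $\mathcal E(V)=\mathcal Q+O(\delta^{3/2})$, where
\begin{align*}
\mathcal Q={}&\qf(W)-\int_{B_1^\ext}\Bigl(2G_1\cdot\Im\left(\overline\psi\nabla_AW+\overline W\nabla_A\psi\right)+4\lambda\Re f'\,\Re(\overline\psi W)\Bigr)\\
&+\int_{B_1^\ext}\Bigl(|G_1|^2g^2-2G_2\cdot\Im(\overline\psi\nabla_A\psi)-\lambda\left(\delta+|f'|^2\right)g^2\Bigr).
\end{align*}
Parseval's identity in $\theta$ and \eqref{eq:G2mean} show that
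\[
\mathcal Q=\sum_{k\ge2}c_k|a_k|^2,
\]
where $c_k$ depends on $k$ and $w_k^\pm$, but not on $\Omega$.

\emph{High modes.} For $k>k_0$ there is no contribution from $W$, and
\begin{align*}
c_k={}&x^2\int_{B_1^\ext}\left|\nabla\left((r^2-1)r^{-k}\cos k\theta\right)\right|^2g^2\\
&-2\pi(k-1)\int_1^\infty\Bigl(2x(m-xr^2)(1-r^{-2k})+\lambda+\lambda(k-1)r^{-2k}\Bigr)g^2r\,\dr r .
\end{align*}
The gradient in the first integral is bounded by $Cr^{1-k}(1+k(r-1))$, so this integral is $O(1/k)$. Also $(k-1)\int_1^\infty r^{1-2k}g^2\,\dr r\to\frac12$. Integrating the derivative of $r^2(g')^2-\bigl((m-xr^2)^2-\lambda r^2\bigr)g^2$ and using \eqref{eq:ode}, we get
\[
p^2-\lambda=2\int_1^\infty\left(2x(m-xr^2)+\lambda\right)g^2r\,\dr r .
\]
Therefore
\[
\lim_{k\to\infty}\frac{c_k}{k-1}=-\pi(p^2-\lambda)-\pi\lambda=-\pi p^2<0 .
\]
We fix $k_0$ so that $c_k\le-p^2(k-1)$ for all $k>k_0$.

\emph{Low modes.} Let $2\le k\le k_0$, and take $\alpha,\beta$ from Proposition \ref{prop:key}. Consider the map $F_a$ from \eqref{eq:Fa}, the function $u_a$ from Lemma \ref{lem:mode}, and the corresponding gauge function $\chi_a$. In this case $\Psi-|f|^2/4$ is constant, and $\chi_a$ may be taken to be a multiple of $\Im z^{-k}$, with a coefficient that is smooth in $a$ and vanishes at $a=0$. The function $V_a:=\er^{-\ir\chi_a}\,u_a\circ F_a$ has the expansion
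\[
V_a=\psi+a\left(w_k^+(r)\,\er^{\ir(m+k)\theta}+w_k^-(r)\,\er^{\ir(m-k)\theta}\right)+O(a^2),
\]
in which all terms and their gradients decay rapidly. This defines $w_k^\pm$. Since $\psi$ lies in the kernel of $\qf$, discarding the term $O(a^2)$ changes $\mathcal E(V_a)$ only by $O(a^3)$. Thus $\mathcal E(V_a)=c_ka^2+O(a^3)$. Comparing with \eqref{eq:E} and Lemma \ref{lem:mode}, we conclude that
\[
c_k=\frac\pi2\,T_k(\alpha,\beta)<0 .
\]

\emph{Conclusion.} We have shown that $c_k\le-c'(k-1)$ for some $c'>0$ and all $k\ge2$. By \eqref{eq:area},
\[
\mathcal E(V)\le-c'\delta+C\delta^{3/2}\le-\frac{c'}2\,\delta
\]
when $\delta$ is small. As $0<\int|F'|^2|V|^2\le C$, formulae \eqref{eq:lambda} and \eqref{eq:E} give $\lambda_1(b,\Omega^\ext)\le\lambda-c\,\delta$.

It remains to note that the constants are uniform for $b\in I$. By \eqref{eq:th}, $p(p-1)\le\lambda<b$, so only finitely many values of $m$ occur. Hence $\lambda$ is the minimum of finitely many continuous eigenvalue branches, and the set of pairs $(b,m)$ with $b\in I$ and $m\in\mathcal M(b,1)$ is compact. On this set $p$ is bounded away from zero, the convergence of $c_k/(k-1)$ is uniform, and $g$, $\alpha$, $\beta$ and $w_k^\pm$ vary continuously.
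\end{proof}

\subsection{Obstacles of given perimeter}\label{sec:proofper}

We use the familiar fact that small rapid oscillations can add any amount of perimeter at little cost.

\begin{lemma}\label{lem:wiggle}
Let $b>0$, $0<R'<R$ and $0<\eta<R'$. There exists a smooth star-shaped obstacle $\Omega$ of perimeter $2\pi R$ such that $B_{R'-\eta}\subset\Omega\subset B_{R'}$ and
$\lambda_1(b,\Omega^\ext)>\lambda_1(b,B_{R'}^\ext)-\eta$.
\end{lemma}

\begin{proof}
Let $\Omega=\{r\le R'-s(1+\cos n\theta)\}$ with $0\le s\le s_0<\eta/4$. For fixed $s_0$ and large $n$, the perimeter at $s=s_0$ exceeds $2\pi R$, so it equals $2\pi R$ for some $s$. The potential $A$ has no radial component, and thus $|\partial_ru|\le|\nabla_Au|$. The one-dimensional Sobolev inequality along rays gives
\[
\int_{\Omega^\ext\cap B_{R'}}|u|^2\le Cs_0\int_{\Omega^\ext}\left(|u|^2+|\nabla_Au|^2\right),
\]
with $C$ independent of $n$ and $s_0$. Since also
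$\int_{\Omega^\ext}|\nabla_Au|^2\ge\lambda_1(b,B_{R'}^\ext)\int_{B_{R'}^\ext}|u|^2$,
the claim follows for small $s_0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:per}]
(a) By \cite[Theorem 1.1]{KLS}, $\lambda_1(b,B_1^\ext)=b-b^2+O(b^{5/2})$ as $b\to0$. In view of \eqref{eq:scaling}, $\lambda_1(b,B_{R'}^\ext)\to b$ as $R'\to0$. The assertion now follows from Lemma \ref{lem:wiggle} and \eqref{eq:belowb}.

(b) Fix $b$. Let $\Lambda_m(R)$ be the lowest eigenvalue in $B_R^\ext$ with angular momentum $m$, and let $g$ be its radial profile. This is a simple eigenvalue of a Sturm--Liouville problem, and differentiating with respect to the endpoint gives
\[
\Lambda_m'(R)=-\frac{D_m(R)\,g(R)^2}{R\int_R^\infty g^2r\,\dr r},\qquad D_m(R):=\left(m-\frac{bR^2}2\right)^2-R^2\Lambda_m(R).
\]
Condition \eqref{eq:criterion} says that $D_m(R)<0$ for some $m\in\mathcal M(b,R)$.

Suppose that it holds. Then for all $R'<R$ close to $R$,
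\[
\lambda_1(b,B_{R'}^\ext)\le\Lambda_m(R')<\lambda_1(b,B_R^\ext).
\]
Let $\Omega$ have perimeter $2\pi R$ and area $\pi R'^2$, and let $B_{R-\eta}\subset\Omega\subset B_{R+\eta}$. By the isoperimetric inequality, $R-\eta\le R'\le R$. Also $\delta(\Omega)\le\bigl(\frac{R+\eta}{R-\eta}\bigr)^2-1$. For small $\eta$, Theorem \ref{thm:area} gives
\[
\lambda_1(b,\Omega^\ext)\le\lambda_1(b,B_{R'}^\ext)\le\lambda_1(b,B_R^\ext).
\]

Suppose now that $D_m(R)\ge0$ for all $m\in\mathcal M(b,R)$. If $D_m(R)=0$, then $\Lambda_m'(R)=0$, and $D_m'(R)<0$ because $m>bR^2/2$. So in either case $D_m>0$ immediately to the left of $R$, and there $\Lambda_m(R')>\Lambda_m(R)$. Only finitely many other angular momenta can give the lowest eigenvalue for radii near $R$, and their branches lie strictly above it at $R$. Hence $\lambda_1(b,B_{R'}^\ext)>\lambda_1(b,B_R^\ext)$ for all $R'<R$ close to $R$. By Lemma \ref{lem:wiggle}, $B_R$ is not a local maximiser.

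(c) Take $R=1$ and set $\Gamma(b):=b/2+\sqrt{\lambda_1(b,B_1^\ext)}$. This function is continuous, tends to zero as $b\to0$, and tends to infinity as $b\to\infty$. By \eqref{eq:th}, each $m\in\mathcal M(b,1)$ satisfies $m>x$ and
\[
\lambda\in\bigl[(m-x)(m-x-1),\,(m-x)(m-x+1)\bigr].
\]
For different $m>x$ these intervals have disjoint interiors. If $\Gamma(b_0)=n\in\mathbb N$, then at $b_0$ the number $\lambda=(n-x)^2$ is interior to the interval with $m=n$. For $b$ near $b_0$ we thus have $\mathcal M(b,1)=\{n\}$, and \eqref{eq:criterion} is equivalent to $\Gamma(b)>n$. Consequently, \eqref{eq:criterion} fails just to the left of the smallest root of $\Gamma=n$, and holds just to the right of the largest one. These roots tend to infinity with $n$.
\end{proof}

\end{document}
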